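\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\nT}{n_{\mathrm T}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\JS}{J^{\cS}}
\newcommand{\lmin}{\lambda_{\min}}
\newcommand{\lmax}{\lambda_{\max}}
\newcommand{\tmin}{\tau_{\min}}
\newcommand{\tmax}{\tau_{\max}}
\newcommand{\tSS}{\widehat\theta^{\,\mathrm{SS}}}
\newcommand{\tOR}{\widehat\theta^{\,\mathrm{OR}}}

\title{Oracle efficiency of two-step spline estimating equations\\ with large cluster sizes: a short proof and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

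\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the uniform oracle efficiency and asymptotic normality of the two-step spline estimator of Ma (2012) for generalized additive partially linear models with clustered data. The estimating equations are treated as fixed point equations, and the effect of the first step is bounded by one inequality for a nonrandom projection. The published theorem needs a correction: in a Gaussian example that meets all of its hypotheses, both its rate and its limit law fail. Under additional regularity and growth conditions we prove a corrected bound for a general link, a general working correlation and diverging cluster sizes. All the published conclusions then follow from one inequality between the correlation matrices, which is automatic for bounded clusters and for exchangeable working correlation.
\end{abstract}

\section{Introduction}

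Generalized estimating equations (GEE) \cite{LZ86} fit a marginal mean to clustered responses with the help of a working correlation matrix, which need not be the true one. Reference \cite{XY03} developed the parametric theory for cluster sizes that grow with the sample. Partially linear means were treated in \cite{LC01}, and spline estimators of additive partially linear means in \cite{MSW13,CZH14}.

Let $(Y_{ij},X_{ij},Z_{ij})$, $1\le j\le m_i$, be the observations in the $i$th of $n$ independent clusters. Here $X_{ij}\in\mathbb R^{d_1}$ has first coordinate $1$, and $Z_{ij}\in[0,1]^{d_2}$. In the generalized additive partially linear model, the mean of $Y_{ij}$ given the covariates of its cluster is $\mu(\eta_{ij})$, where $\mu$ is a known inverse link and
\begin{equation}\label{model}
\eta_{ij}=X_{ij}^{\mathrm T}\beta_0+\sum_{l=1}^{d_2}\theta_{l0}(Z_{ijl}),\qquad E\theta_{l0}(Z_{ijl})=0 .
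\end{equation}
A component $\theta_{l0}$ can be estimated by undersmoothing the whole model and then refitting that component alone. For unclustered data, such two-step estimators are known to behave like the oracle estimator, which is given all the other components \cite{HM04,HKM06,WY07,LYH13,MCLX15,GMW21}. Ma \cite{Ma12} proposed a spline GEE version for model (\ref{model}). The main result there, Theorem 4, asserts the oracle property uniformly on $[0,1]$ when the cluster sizes may diverge. Its proof rests on an existence argument from \cite{XY03}, blockwise inversion of an empirical Gram matrix, a chain of Taylor expansions, and moment bounds for multiple sums of products of B-splines.

In this paper we prove the oracle property by a shorter route. We linearize once, around the \emph{population} information form. Up to a second-order term, the two-step and oracle estimators then differ by a fixed projection of the pilot error in the other covariates. This projection maps $L^2$ boundedly into $L^\infty$, so the nearly parametric rate follows from a variance calculation. A single contraction argument gives existence, local uniqueness and the remainder for all three estimating equations. No empirical matrix is inverted, and no result of \cite{Ma12} is used.

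We do not prove Theorem 4 of \cite{Ma12} under its printed hypotheses alone, because in that form it is false (Section \ref{sec:example}). We add conditions (B1)--(B5) of Section \ref{sec:asymp} and obtain each of its conclusions, with the printed rate. Conditions (B1)--(B3) are regularity conditions of a kind that the original proof uses without stating them. Condition (B4) limits the number of knots and the cluster sizes, and is a real restriction. Condition (B5) excludes the counterexample; without it we obtain a corrected rate. In return, the assumptions of \cite{Ma12} on the Jacobians of the estimating equations are not needed.

The ingredients have precedents. The closest in method is \cite{GMW21}, where projections are used to compare an additive estimator with an oracle in the supremum norm, for independent Gaussian errors and the identity link. The passage from $L^2$ to $L^\infty$ through bounded pairwise densities comes from the backfitting literature \cite{MLN99}. Supremum-norm stability of spline projections is central to \cite{H03}, and \cite{ZFH08} studied local properties of splines under a nondiagonal working covariance. Our bound on the inverse of a band matrix follows \cite{DMS84}, and linearization by contraction is used in \cite{CO90}.

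\section{Two-step spline estimating equations}

Put $\nT=\sum_im_i$, $m=\max_im_i$ and $L=\log\nT$. Let $\cA$ be the space of functions $g(x,z)=x^{\mathrm T}\beta+\sum_lg_l(z_l)$ whose components are bounded and centered, in the sense that $\sum_{i,j}Eg_l(Z_{ijl})=0$. We write $g_{ij}=g(X_{ij},Z_{ij})$, $g_{-l}=g-g_l$ and
\[
\|g\|_r=|\beta|+\sum_l\|g_l\|_{L^r[0,1]},\qquad r=1,2,\infty .
\]
The true predictor is denoted by $\eta_0\in\cA$. Fix the index $l$ of the component of interest. Let $\cG\subset\cA$ consist of the functions whose components are splines of degree $q\ge1$ with $N$ equally spaced interior knots. Let $\cS\subset\cA$ consist of the centered splines of degree $q$ in $z_l$ alone, with $N^{\cS}$ such knots. Put $J=N+q+1$, $\JS=N^{\cS}+q+1$ and $K=\max(J,\JS)$.

The conditional standard deviation of $Y_{ij}$ is $\sigma_{ij}(\eta_{ij})$, where the known function $\sigma_{ij}$ may depend on the covariates. The standardized errors $e_{ij}=\{Y_{ij}-\mu(\eta_{ij})\}/\sigma_{ij}(\eta_{ij})$ have conditional correlation matrix $\overline R_i$. The working correlation matrix $R_i$ is nonrandom and positive definite, and $R_i^{jk}$ denotes an entry of its inverse. For a predictor $g$ and a test function $f$, the GEE score is
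\begin{equation}\label{score}
U(f,g)=\frac1{\nT}\sum_{i,j,k}R_i^{jk}f_{ij}\,\frac{\mu'(g_{ij})}{\sigma_{ij}(g_{ij})}\,\frac{Y_{ik}-\mu(g_{ik})}{\sigma_{ik}(g_{ik})}.
\end{equation}

\medskip
\textit{Step I.} The pilot estimator $\widehat\eta\in\cG$ solves $U(f,\widehat\eta)=0$ for all $f\in\cG$.

\medskip
\textit{Step II.} The two-step estimator $\tSS\in\cS$ and the oracle estimator $\tOR\in\cS$ solve
\[
U(f,\widehat\eta_{-l}+\tSS)=0\quad\text{and}\quad U(f,\eta_{0,-l}+\tOR)=0\qquad\text{for all }f\in\cS .
\]

These are the estimating equations of \cite{Ma12}, written without a basis. In each case we take the root whose fitted predictor is within $c_0/\Gamma$ of $\eta_0$ in $\|\cdot\|_\infty$, where $c_0$ is a small constant and $\Gamma$ is defined below. If there is not exactly one such root, the estimator is set to zero.

\section{Asymptotic properties of the estimators}\label{sec:asymp}

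Let $\lmin$ and $\lmax$ be the smallest and largest eigenvalues of the matrices $R_i^{-1}$, $1\le i\le n$, and put $\kappa=\lmax/\lmin$. Let $\tmin$ and $\tmax$ be the essential infimum and supremum of the eigenvalues of the $R_i^{-1}\overline R_i$. Define
\[
\omega=\max_{i,j}\sum_k|R_i^{jk}|,\qquad \bar\lambda=\frac1{\nT}\sum_i\operatorname{tr}R_i^{-1},\qquad \Gamma=\frac{\omega^2}{\bar\lambda\lmin}.
\]
Correlation matrices have unit diagonal, so $\tmin\le1\le\bar\lambda\le\lmax\le\omega$ and $\tmax\le m\lmax$. In particular, $\Gamma\ge\kappa\ge1$. The two rates in Theorem 4 of \cite{Ma12} are
\[
a_n=\kappa^2\{(L/\nT)^{1/2}+J^{-p}\},\qquad s_n=(\JS/\nT)^{1/2}(\tmin/\lmax)^{1/2},
\]
where $p$ is the smoothness index in (C5). Limits are taken as $\nT\to\infty$, and all bounds are uniform in the indices. From the hypotheses of \cite{Ma12} we keep only the following parts, under their original labels.

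\begin{itemize}
\item[(C1)] The density of $Z_{ijl'}$ is bounded away from $0$ and $\infty$ on $[0,1]$. For $l'\ne l''$, the pair $(Z_{ijl'},Z_{ikl''})$ has a bounded density.
\item[(C5)] Each $\theta_{l'0}$ has a Lipschitz derivative of order $p-1$, where $1\le p\le q+1$.
\item[(A4)] $\kappa(\JS)^{-p}=O(s_n)$ and $a_n=o(s_n)$.
\end{itemize}
We add four conditions.
\begin{itemize}
\item[(B1)] The $X_{ij}$ are bounded. Within a fixed distance of $\eta_{ij}$, the functions $|\mu'|$ and $\sigma_{ij}$ are bounded away from $0$ and $\infty$, and $\mu''$ and $\sigma_{ij}'$ are bounded and Lipschitz. Given the covariates, $E\exp(|e_{ij}|/C)\le2$ for a constant $C$.
\item[(B2)] There is $c>0$ such that $\nT^{-1}\sum_{i,j}Eg_{ij}^2\ge c\|g\|_2^2$ for all $g\in\cA$.
\item[(B3)] The pair $(Z_{ijl'},Z_{ikl'})$ has a bounded density whenever $j\neq k$ and $R_i^{jk}\ne0$.
\item[(B4)] $\Gamma^4mKL^{3/2}=o(\kappa^2\nT^{1/2})$.
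\end{itemize}

\begin{remark}
The proof in \cite{Ma12} treats the weights in (\ref{score}) as bounded, differentiates them, and applies Bernstein's inequality to the errors; (B1) permits these operations. Condition (B2) is the identifiability behind the eigenvalue bound at the start of that proof. Condition (B3) is vacuous under working independence, and a bound of this type is implicit in the calculation of $E\delta_{2s}$ in Lemma 6 of \cite{Ma12}.

The original proof also uses $J/n\to0$, but (B4) asks for more. When $m$ and $\kappa$ are bounded, it reads $K=o(\nT^{1/2}L^{-3/2})$. It admits the recommended orders $N\asymp\nT^{1/(2p)}$ and $N^{\cS}\asymp\nT^{1/(2p+1)}$ for all $p\ge2$. For $p=1$ it requires $N$ to be smaller by a logarithmic factor. Up to logarithms, the same restriction $K^2/\nT\to0$ appears in \cite{CFS24} for nonlinear spline estimators with independent data.
\end{remark}

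\begin{theorem}\label{thm:rate}
Assume \textup{(C1), (C5), (A4)} and \textup{(B1)--(B4)}. With probability $1-O(1/\nT)$, each of the three estimating equations has exactly one root in its neighborhood, and
\[
\sup_{z\in[0,1]}|\tSS(z)-\tOR(z)|\le C(r_n+\rho_n)
\]
for a constant $C$, where
\[
r_n=\Gamma\Big\{\Big(\frac{\tmax}{\lmax}\Big)^{1/2}\Big(\frac L{\nT}\Big)^{1/2}+J^{-p}\Big\},\qquad \rho_n=\frac{\Gamma^4mKL^2}{\nT}=o(a_n).
\]
\end{theorem}

For the limit law we use the centering and scaling of \cite{Ma12}. Let $\theta^*(z)$ be the conditional mean of $\tOR(z)$ given all the covariates. Let $\mathbf B(z)$ be a basis of $\cS$, and let $\mathbf B_i$ have rows $\mathbf B(Z_{ijl})^{\mathrm T}$. Put $w_{ij}=\mu'(\eta_{ij})/\sigma_{ij}(\eta_{ij})$, $\mathbf C_i=\operatorname{diag}(w_{i1},\dots,w_{im_i})\mathbf B_i$ and
\[
\Psi=\sum_iE\,\mathbf C_i^{\mathrm T}R_i^{-1}\mathbf C_i,\qquad
\Phi=\sum_iE\,\mathbf C_i^{\mathrm T}R_i^{-1}\overline R_iR_i^{-1}\mathbf C_i,\qquad
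v_n(z)=\mathbf B(z)^{\mathrm T}\Psi^{-1}\Phi\Psi^{-1}\mathbf B(z).
\]

\begin{theorem}\label{thm:clt}
Under the conditions of Theorem \ref{thm:rate}, for each $z\in[0,1]$ we have $v_n(z)\ge cs_n^2$ for a constant $c>0$, and $v_n(z)^{-1/2}\{\tOR(z)-\theta^*(z)\}\to N(0,1)$ in distribution. If $r_n=o(s_n)$, then also
\begin{equation}\label{clt}
v_n(z)^{-1/2}\{\tSS(z)-\theta^*(z)\}\to N(0,1).
\end{equation}
\end{theorem}

The published rate is recovered under the following condition.
\begin{itemize}
\item[(B5)] $\Gamma^2(1+\tmax/\lmax)=O(\kappa^4)$.
\end{itemize}

\begin{corollary}[the conclusions of Theorem 4 in \cite{Ma12}]\label{cor}
Under \textup{(C1), (C5), (A4)} and \textup{(B1)--(B5)}, the limit \textup{(\ref{clt})} holds and
\begin{equation}\label{printed}
\sup_{z\in[0,1]}|\tSS(z)-\tOR(z)|=O_p(a_n)=o_p(s_n).
\end{equation}
Suppose that the eigenvalues of the $\overline R_i$ are bounded away from $0$, and that \textup{(A4)} holds with $s_n^*=\{\JS/(\kappa\nT)\}^{1/2}$ in place of $s_n$. \textup{(}These are parts of conditions \textup{(C2)} and \textup{(A4$^*$)} of \cite{Ma12}.\textup{)} Then the supremum is $o_p(s_n^*)$.
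\end{corollary}

Indeed, (B5) gives $r_n=O(a_n)$, so the first part follows from Theorems \ref{thm:rate} and \ref{thm:clt}. In the second part $\tmin\ge c\lmin$, so $s_n^*=O(s_n)$ and (A4) itself holds; now use $a_n=o(s_n^*)$.

\begin{remark}
Condition (B5) holds in each of the following cases.
\begin{itemize}
\item[(a)] The cluster sizes are bounded. For any $R_i$ we have $\omega^2\le m\lmax^2$, and so $\Gamma\le m\kappa^2$.
\item[(b)] The working correlation is exchangeable with a fixed parameter in $(0,1)$, whatever the true correlation. Then $\omega\asymp1$ and $\Gamma\asymp\kappa\asymp m$. Since (A4) forces $m^4=o(K)$, condition (B4) is also automatic when $K=O(\nT^{1/4})$.
\item[(c)] The working correlation is the true one and $\omega=O(\lmax)$.
\item[(d)] The working correlation is the identity or a fixed AR(1) matrix, so that $\Gamma\asymp\kappa\asymp1$, and $\tmax$ is bounded.
\end{itemize}
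If $\tmax$ is unbounded in case (d), Theorem \ref{thm:clt} still gives (\ref{clt}) when $\tmax L=o(\tmin\JS)$.
\end{remark}

\section{A counterexample}\label{sec:example}

Take $n=m^3$ clusters of common size $m\to\infty$, the identity link, $\sigma_{ij}=1$ and $R_i=I$. Let $X_{ij}=(1,S_i)^{\mathrm T}$, where the $S_i$ are independent symmetric signs, and put $\psi(z)=z-1/2$. Given $S_i$, the $Z_{ij1}$ are independent with density $1+S_i\psi$ on $[0,1]$. The $Z_{ij2}$ are independent uniform variables, independent of everything else. The true predictor is $\eta_0=0$, and
\[
Y_{ij}=(\zeta_i+\zeta_{ij})/\sqrt2,
\]
where the $\zeta$'s are independent standard normal variables, independent of the covariates. We estimate the component $l=1$ with $q=3$, $p=4$ and the recommended orders $N\asymp\nT^{1/8}$ and $N^{\cS}\asymp\nT^{1/9}$.

\begin{theorem}\label{thm:example}
This model satisfies all the hypotheses of Theorem 4 in \cite{Ma12}, and also \textup{(B1)--(B4)}. However, $n^{1/2}(a_n+s_n)\to0$, while
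\[
n^{1/2}\{\tSS(1)-\tOR(1)\}\to N(0,1/8)\quad\text{and}\quad v_n(1)^{-1/2}\{\tSS(1)-\theta^*(1)\}\to0
\]
in distribution. Hence \textup{(\ref{clt})} and both bounds in \textup{(\ref{printed})} fail.
\end{theorem}

The cluster effects enter the oracle estimator through the correlation between $S_i$ and $Z_{ij1}$. The pilot coefficient of $S_i$ absorbs them, and so they are absent from the two-step estimator. Here $r_n\asymp(L/n)^{1/2}$, so the bound of Theorem \ref{thm:rate} is attained up to the logarithm.

\section{Discussion}

The oracle property has a single source: the second step projects a function of the other covariates onto splines in $z_l$, and this costs no power of $\JS$ in the supremum norm. The price is instead the standard deviation of a bounded linear functional of the pilot estimator, which is of order at most $\{\tmax/(\lmin\nT)\}^{1/2}$. The factor $\tmax$ is missing from the published rate.

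Theorem \ref{thm:example} shows that (B5) cannot simply be deleted. We do not claim that (B1)--(B5) are the weakest possible conditions. In particular, we leave open the range of knots and cluster sizes allowed by \cite{Ma12} but excluded by (B4). The decoupling step in Lemma \ref{lem:rem} serves only to widen the range that we cover. If $m$ and $\kappa$ are bounded and $K^3L=O(\nT)$, the uniform bound (\ref{Dunif}) can be used in its place to obtain Corollary \ref{cor}.

\appendix
\section*{Appendix}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

We write $\lesssim$ for inequality up to a constant when $\nT$ is large, and ``w.h.p.'' for ``with probability $1-O(1/\nT)$.'' Put $\delta=\Gamma(mK/\nT)^{1/2}L$, so that $\rho_n=\Gamma^2\delta^2$. Since $\Gamma\ge\kappa$ and $s_n\le(K/\nT)^{1/2}$, conditions (A4) and (B4) give
\begin{equation}\label{orders}
\begin{gathered}
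L=o(K),\qquad \Gamma\delta\to0,\qquad \Gamma^2mK^2L/\nT\to0,\qquad \rho_n=o(a_n),\\
\Gamma J^{-p}+\Gamma(\JS)^{-p}+r_n+\rho_n\lesssim\delta .
\end{gathered}
\end{equation}

We use three published results.

\textit{Splines} (\cite{DL93}, Chapter 5; \cite{dB01}, page 149). The B-splines $B_1,\dots,B_J$ are nonnegative and sum to one, each is supported on at most $q+1$ knot intervals, and $\|\sum c_sB_s\|_{L^r}\asymp J^{-1/r}|c|_{\ell^r}$. A function as in (C5) is uniformly within $O(J^{-p})$ of a spline. After centering the approximants, we obtain $b\in\cG-\eta_0$ and $b'\in\cS-\theta_{l0}$ with $\|b\|_\infty\lesssim J^{-p}$ and $\|b'\|_\infty\lesssim(\JS)^{-p}$.

\textit{Bernstein's inequality} (\cite{BLM13}, Theorem 2.10). If the $\zeta_i$ are independent and $\sum E|\zeta_i|^t\le t!\,\nu_0c^{t-2}/2$ for all integers $t\ge2$, then $|\sum(\zeta_i-E\zeta_i)|\le(2\nu_0x)^{1/2}+cx$ with probability at least $1-2\exp(-x)$. Suppose that $n\le\nT$, $E\exp(|\zeta_i|/M)\le2$ and $\sum E\zeta_i^2\le\nu$. Splitting each moment at $|\zeta_i|=2ML$ gives
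\begin{equation}\label{moments}
\sum_iE|\zeta_i|^t\le(2ML)^{t-2}\nu+2\,t!\,(2M)^t,\qquad t\ge2 .
\end{equation}
We may thus take $\nu_0=\nu+16M^2$ and $c=2ML$. For $x\ge1$, with the same probability,
\begin{equation}\label{bern}
\Big|\sum_i(\zeta_i-E\zeta_i)\Big|\lesssim(\nu x)^{1/2}+MLx .
\end{equation}

\textit{Decoupling} (\cite{dlPMS95}, Theorem 1). Let $O_1,\dots,O_n$ be independent, let $(O_i')$ be an independent copy of this sequence, and let the $h_{ii'}$ take values in a Banach space. For a universal constant $C$ and all $x>0$,
\[
P\Big(\Big\|\sum_{i\ne i'}h_{ii'}(O_i,O_{i'})\Big\|\ge Cx\Big)\le C\,P\Big(\Big\|\sum_{i\ne i'}h_{ii'}(O_i,O'_{i'})\Big\|\ge x\Big).
\]

\subsection*{A.1. Proof of Theorem \ref{thm:rate}}

\textit{The fixed point equations.} At $g=\eta_0+u$, the product of the two fractions in (\ref{score}) is a function $\varphi_{ijk}(u_{ij},u_{ik})$. Its value at the origin is $w_{ij}e_{ik}$, and its gradient there has conditional mean $(0,-w_{ij}w_{ik})$. By (B1), near the origin the gradient is bounded and Lipschitz with constants $\lesssim1+|e_{ik}|$. Therefore
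\[
U(\cdot,\eta_0+u)=\xi-\Lambda(\cdot,u)+\cE(u),\qquad \cE(u)=D(u)+H(u),
\]
where
\[
\xi(f)=\frac1{\nT}\sum_{i,j,k}R_i^{jk}f_{ij}w_{ij}e_{ik},\qquad
\Lambda(f,g)=\frac1{\nT}\sum_{i,j,k}R_i^{jk}E(w_{ij}w_{ik}f_{ij}g_{ik}).
\]
Here $D(u)$ is the linear Taylor term minus its expectation, and $H(u)$ is the Taylor remainder. Expectations are always taken with the functions $f$, $g$ and $u$ held fixed. We write $\xi_i$ and $D_i$ for the contributions of cluster $i$. By (C1), (B1), (B2) and the definition of the eigenvalues, for $g\in\cA$,
\begin{equation}\label{forms}
\lmin\|g\|_2^2\lesssim\Lambda(g,g)\lesssim\lmax\|g\|_2^2,\qquad
\tmin\Lambda(g,g)\le\nT\operatorname{Var}\xi(g)\le\tmax\Lambda(g,g).
\end{equation}

Thus $\Lambda$ is an inner product. For $\cV\in\{\cG,\cS\}$ and a linear functional $F$, define $T_\cV F\in\cV$ by $\Lambda(f,T_\cV F)=F(f)$ for all $f\in\cV$. Let $Pg=T_\cG\Lambda(\cdot,g)$ and $Qg=T_\cS\Lambda(\cdot,g)$ be the orthogonal projections onto $\cG$ and $\cS$. The errors of the three fitted predictors are
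\[
\widehat u_1=\widehat\eta-\eta_0,\qquad \widehat u_2=\tOR-\theta_{l0},\qquad \widehat u_3=\widehat\eta_{-l}+\tSS-\eta_0 .
\]
They range over $b+\cG$, $b'+\cS$ and $\widehat u_{1,-l}+b'+\cS$, respectively. Applying $T_\cV$ shows that the estimating equations are equivalent to
\begin{equation}\label{fixed}
\begin{aligned}
\widehat u_1&=u_1+T_\cG\cE(\widehat u_1), &\qquad u_1&=(I-P)b+T_\cG\xi,\\
\widehat u_2&=u_2+T_\cS\cE(\widehat u_2), &\qquad u_2&=(I-Q)b'+T_\cS\xi,\\
\widehat u_3&=u_2+(I-Q)\widehat u_{1,-l}+T_\cS\cE(\widehat u_3).
\end{aligned}
\end{equation}

To measure functionals, let $\cF$ consist of the coordinates $x_1=1,x_2,\dots,x_{d_1}$ and the scaled B-splines $JB_s(z_{l'})$ and $\JS B_s^{\cS}(z_l)$ of the two steps. It has $O(K)$ elements, each with $|f_{ij}|\lesssim K$, $E|f_{ij}|\lesssim1$ and $Ef_{ij}^2\lesssim K$. Put $\|F\|_*=\max_{f\in\cF}|F(f)|$. Then $|F(g)|\lesssim\|F\|_*\|g\|_1$ for $g\in\cG\cup\cS$.

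\begin{lemma}\label{lem:stab}
\textup{(i)} $\|T_\cV F\|_\infty\lesssim(\Gamma/\omega)\|F\|_*$.\quad
\textup{(ii)} $\|Qg_{-l}\|_\infty\lesssim\Gamma\kappa^{-1/2}\|g\|_2$ for all $g\in\cA$.
\end{lemma}

\begin{proof}
Let $f$ be one of the scaled B-splines used in $\cV$, say in the variable $z_{l'}$. Let $f^\circ=f-\bar f\in\cV$ be its centered version; the constant $\bar f$ is $O(1)$. Expand $\Lambda(f^\circ,g)$ and set aside the terms with $j=k$ that pair $f$ with $g_{l'}$. Every other nonzero term has a bounded factor in place of $f$ or of a component of $g$, or involves two variables with a bounded joint density, by (C1) and (B3). Hence
\begin{equation}\label{split}
\Lambda(f^\circ,g)=\int_0^1fg_{l'}\pi+O(\omega\|g\|_1),
\end{equation}
where $\pi(z)=\nT^{-1}\sum_{i,j}R_i^{jj}E(w_{ij}^2\mid Z_{ijl'}=z)\,p_{ijl'}(z)\asymp\bar\lambda$ and $p_{ijl'}$ is the density of $Z_{ijl'}$.

Let $g\in\cV$, and let $c$ be the vector of B-spline coefficients of $g_{l'}$. As $f$ varies, the integrals in (\ref{split}) form the vector $\mathbf Gc$, where $\mathbf G$ is a symmetric matrix of bandwidth $q$ with eigenvalues $\asymp\bar\lambda$. If $\lambda$ is its largest eigenvalue, then $\mathbf G^{-1}=\lambda^{-1}\sum_{t\ge0}(I-\mathbf G/\lambda)^t$. A row of the $t$th power has at most $2qt+1$ nonzero entries, each bounded by $\gamma^t$ for a constant $\gamma<1$. So the absolute row sums of $\mathbf G^{-1}$ are $O(1/\bar\lambda)$. The linear part of $g$ satisfies $\bar\lambda|\beta|\le\omega\|g\|_2$, and we conclude that
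\begin{equation}\label{key}
\bar\lambda\|g\|_\infty\lesssim\max_f|\Lambda(f^\circ,g)|+\omega\|g\|_2,\qquad g\in\cV .
\end{equation}

For (i), apply (\ref{key}) to $g=T_\cV F$. We have $\Lambda(f^\circ,g)=F(f)-\bar fF(1)=O(\|F\|_*)$. Also $\lmin\|g\|_2^2\lesssim F(g)\lesssim\|F\|_*\|g\|_2$, so that $\bar\lambda\|g\|_\infty\lesssim(\omega/\lmin)\|F\|_*$.

For (ii), apply (\ref{key}) to $Qg_{-l}$. We have $\Lambda(f^\circ,Qg_{-l})=\Lambda(f^\circ,g_{-l})=O(\omega\|g\|_1)$, because the integral in (\ref{split}) vanishes for $g_{-l}$. By (\ref{forms}), $\|Qg_{-l}\|_2\lesssim\kappa^{1/2}\|g\|_2$. Finally, $\omega\kappa/\bar\lambda\le\Gamma$.
\end{proof}

The next lemma controls the remainder. Let $\cH=\cG\cup\{g_{-l}+g':g\in\cG,\ g'\in\cS\}$.

\begin{lemma}\label{lem:rem}
Let $c_0$ be a small enough constant.
\begin{itemize}
\item[\textup{(i)}] W.h.p., $\|T_\cV\xi\|_\infty\lesssim\delta$, and $\|T_\cV\cE(u)-T_\cV\cE(u')\|_\infty\le\frac12\|u-u'\|_\infty$ for all $u,u'\in\cA$ with $u-u'\in\cH$ and $\|u\|_\infty,\|u'\|_\infty\le c_0/\Gamma$.
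\item[\textup{(ii)}] Let $u=g_0+\sum_{i=1}^ng_i$, where $g_0\in\cA$ is nonrandom with $\|g_0\|_\infty\lesssim\delta$, and $g_i\in\cH$ depends only on cluster $i$. If w.h.p.\ $\|u\|_\infty\lesssim\delta$ and $\max_{i\ge1}\|g_i\|_\infty\lesssim\delta^2$, then w.h.p.\ $\|T_\cV\cE(u)\|_\infty\lesssim\Gamma\delta^2$.
\end{itemize}
\end{lemma}

\begin{proof}
Consider a sum $\nT^{-1}\sum_{i,j,k}R_i^{jk}f_{ij}\chi_{ijk}$, where $f\in\cF$, the variable $\chi_{ijk}$ depends only on cluster $i$, and $|\chi_{ijk}|\lesssim1+|e_{ik}|$. Recall that $\sum_{j,k}|R_i^{jk}|\le m_i\omega$. By Jensen's inequality within each cluster, (\ref{bern}) applies with $M\lesssim\omega mK/\nT$ and $\nu\lesssim\omega^2mK/\nT$. Take $x$ to be a large multiple of $L$ and use a union bound over $\cF$. Then w.h.p.\ all deviations from the mean are $\lesssim\omega\delta/\Gamma$. In particular, each of the following holds w.h.p., the second for any fixed $g$ and with constants that do not depend on $g$:
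\begin{equation}\label{three}
\begin{gathered}
\|\xi\|_*\lesssim\omega\delta/\Gamma,\qquad \|D(g)\|_*\lesssim(\omega\delta/\Gamma)\|g\|_\infty,\\
W:=\max_{f\in\cF}\frac1{\nT}\sum_{i,j,k}|R_i^{jk}f_{ij}|(1+|e_{ik}|)\lesssim\omega .
\end{gathered}
\end{equation}
The coefficient vectors of the functions in $\cG$ or $\cS$ with $\|g\|_\infty\le1$ lie in a cube of bounded side and dimension $O(K)$. Take $x$ to be a large multiple of $K$ and include the vertices of these two cubes in the union bound. Since $D$ is linear, w.h.p.\ for all $g\in\cH$,
\begin{equation}\label{Dunif}
\|D(g)\|_*\lesssim\omega\{K(m/\nT)^{1/2}+mK^2L/\nT\}\|g\|_\infty=o(\omega/\Gamma)\|g\|_\infty,
\end{equation}
by (\ref{orders}). Taylor's theorem gives $H(0)=0$ and
\[
\|H(u)-H(u')\|_*\lesssim W(\|u\|_\infty+\|u'\|_\infty)\|u-u'\|_\infty .
\]
Part (i) now follows from Lemma \ref{lem:stab}(i).

For (ii), it suffices to show that $\|\cE(u)\|_*\lesssim\omega\delta^2$ w.h.p. The bounds above give this for $H(u)$ and $D(g_0)$. What remains is
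\[
\sum_iD_i(g_i)+\sum_{i\ne i'}D_i(g_{i'}).
\]
The first sum has norm $\lesssim(W+\omega)\max_i\|g_i\|_\infty\lesssim\omega\delta^2$. In the second, decoupling lets us replace $(g_{i'})$ by a copy $(g'_{i'})$ that is independent of the data. The sum then equals $D(\sum_ig_i')-\sum_iD_i(g_i')$. The first of these terms is $O(\omega\delta^2)$ w.h.p., by (\ref{three}) applied conditionally on the copy. The other is bounded in the same way as $\sum_iD_i(g_i)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rate}]
\textit{The leading term.} We first show that w.h.p.
\begin{equation}\label{lead}
\|Qu_{1,-l}\|_\infty\lesssim r_n+\delta^2 .
\end{equation}
By (\ref{forms}), $\|(I-P)b\|_2\lesssim\kappa^{1/2}J^{-p}$. By Lemma \ref{lem:stab}(ii), the bias part of $Qu_{1,-l}$ is therefore uniformly $O(\Gamma J^{-p})$.

For the noise part, fix $z$ and let $h\in\cG$ satisfy $\Lambda(h,g)=(Qg_{-l})(z)$ for all $g\in\cG$. The noise at $z$ is then $\Lambda(h,T_\cG\xi)=\xi(h)$. Lemma \ref{lem:stab}(ii) and (\ref{forms}) give
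\[
\Lambda(h,h)=(Qh_{-l})(z)\lesssim\Gamma\kappa^{-1/2}\|h\|_2\lesssim\Gamma\{\Lambda(h,h)/\lmax\}^{1/2}.
\]
Thus $\Lambda(h,h)\lesssim\Gamma^2/\lmax$, and $\operatorname{Var}\xi(h)\lesssim\Gamma^2\tmax/(\lmax\nT)$. Since $\|\xi_i\|_*\lesssim\omega K\sum_k|e_{ik}|/\nT$, Lemma \ref{lem:stab} also bounds the contribution of one cluster:
\begin{equation}\label{one}
\|T_\cV\xi_i\|_\infty+\|Q(T_\cG\xi_i)_{-l}\|_\infty\lesssim\frac{\Gamma^2K}{\nT}\sum_k|e_{ik}| .
\end{equation}
So (\ref{bern}) applies to $\xi(h)$ with $M\lesssim\delta^2/L^2$ and $x\asymp L$, and gives $|\xi(h)|\lesssim r_n+\delta^2$. The supremum of a spline is at most a constant times its maximum over $q+1$ equally spaced points in each knot interval. A union bound over these $O(K)$ points proves (\ref{lead}).

\textit{The remainder.} Put $u_3=u_2+(I-Q)u_{1,-l}$. Each of $u_1,u_2,u_3$ meets the hypotheses of Lemma \ref{lem:rem}(ii). Indeed, $\|\Lambda(\cdot,g)\|_*\lesssim\omega\|g\|_\infty$, so Lemma \ref{lem:stab}(i) gives $\|Pb\|_\infty\lesssim\Gamma J^{-p}$ and $\|Qb'\|_\infty\lesssim\Gamma(\JS)^{-p}$. With the bias bound above and (\ref{orders}), this shows that the nonrandom parts are $O(\delta)$. The whole functions are $O(\delta)$ w.h.p.\ by Lemma \ref{lem:rem}(i) and (\ref{lead}). The contributions of single clusters are $O(\delta^2)$ w.h.p.\ by (\ref{one}), since $\max|e_{ik}|\lesssim L$ w.h.p. Hence, w.h.p.,
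\[
\|T_\cV\cE(u_k)\|_\infty\lesssim\Gamma\delta^2,\qquad k=1,2,3 .
\]

Each equation in (\ref{fixed}) has the form $u=u^\circ+T_\cV\cE(u)$. Suppose that $\|u^\circ\|_\infty$ and $t=\|T_\cV\cE(u^\circ)\|_\infty$ are $O(\delta)$, and hence $o(1/\Gamma)$. By Lemma \ref{lem:rem}(i), the right side is a contraction of $\{u\in u^\circ+\cV:\|u-u^\circ\|_\infty\le2t\}$ into itself. So there is a root within $2t$ of $u^\circ$, and by the same lemma it is the only root with $\|u\|_\infty\le c_0/\Gamma$.

For the first two equations this gives $\|\widehat u_k-u_k\|_\infty\lesssim\Gamma\delta^2$. In the third, $u^\circ-u_3=(I-Q)(\widehat u_1-u_1)_{-l}$ belongs to $\cH$ and has norm $\lesssim\Gamma^2\delta^2=\rho_n$, by Lemma \ref{lem:stab}(ii). Lemma \ref{lem:rem}(i) then gives $t\lesssim\rho_n$, and so $\|\widehat u_3-u_3\|_\infty\lesssim\rho_n$. Taking $l$th components, we have, w.h.p.\ and uniformly on $[0,1]$,
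\begin{equation}\label{expansion}
\tOR-\theta_{l0}=u_2+O(\rho_n),\qquad \tSS-\tOR=-Qu_{1,-l}+O(\rho_n).
\end{equation}
The theorem follows from (\ref{lead}) and (\ref{expansion}).
\end{proof}

\subsection*{A.2. Proof of Theorem \ref{thm:clt}}

Let $g_z\in\cS$ satisfy $\Lambda(g_z,f)=f(z)$ for all $f\in\cS$, so that $(T_\cS\xi)(z)=\xi(g_z)$. In the basis $\mathbf B$, the matrix of $\Lambda$ is $\Psi/\nT$ and the covariance matrix of $\xi$ is $\Phi/\nT^2$. Hence $\operatorname{Var}\xi(g_z)=v_n(z)$.

Let $f$ be the centered version of a B-spline whose value at $z$ is at least $1/(q+1)$. Then
\[
1\lesssim f(z)^2\le\Lambda(g_z,g_z)\Lambda(f,f)\lesssim\Lambda(g_z,g_z)\lmax/\JS ,
\]
and (\ref{forms}) gives $v_n(z)\gtrsim s_n^2$. By (\ref{one}), the independent centered variables $\xi_i(g_z)$ satisfy (\ref{moments}) with $\nu=v_n(z)$ and $ML\lesssim\delta^2=o(s_n)$. The case $t=3$ is Lyapunov's condition, so $v_n(z)^{-1/2}\xi(g_z)\to N(0,1)$.

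Write $\tOR(z)-\theta_{l0}(z)=u_2(z)+\epsilon$. By (\ref{expansion}), $|\epsilon|\lesssim\rho_n$ w.h.p. Since $\tOR$ is bounded by construction, $|\epsilon|\lesssim1+|\xi(g_z)|$ always. The Cauchy--Schwarz inequality gives
\[
E|\epsilon|\lesssim\rho_n+\nT^{-1}+\{v_n(z)/\nT\}^{1/2}=o\{v_n(z)^{1/2}\}.
\]
The conditional mean of $\xi(g_z)$ given the covariates is zero, and the rest of $u_2(z)$ is nonrandom. Therefore $\tOR(z)-\theta^*(z)=\xi(g_z)+o_p\{v_n(z)^{1/2}\}$, which proves the limit law of the oracle estimator. If $r_n=o(s_n)$, Theorem \ref{thm:rate} transfers it to $\tSS$. \qed

\subsection*{A.3. Proof of Theorem \ref{thm:example}}

We have $\nT=m^4$, $J\asymp m^{1/2}$, $\JS\asymp m^{4/9}$, $\kappa=\Gamma=1$, $\tmin=1/2$ and $\tmax=(m+1)/2$. Thus
\[
a_n\asymp L^{1/2}m^{-2},\qquad s_n\asymp(\JS)^{-4}\asymp m^{-16/9},\qquad \rho_n\asymp L^2m^{-5/2},
\]
and all three are $o(m^{-3/2})=o(n^{-1/2})$. Conditions (A4) and (B4) follow. The pair $(Z_{ij1},Z_{ik2})$ is uniform on the square, and $E(S_i\mid Z_{ij})=\psi(Z_{ij1})$ with $\int\psi^2=1/12$. Conditions (C1), (C5) and (B1)--(B3) follow, so Theorem \ref{thm:rate} applies.

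We check the remaining hypotheses of \cite{Ma12}. Conditions (C2)--(C4) there are eigenvalue bounds for $\overline R_i$, $R_i^{-1}$ and $\nT^{-1}\sum X_{ij}X_{ij}^{\mathrm T}$, and the last matrix tends to $I$. Condition (A3) asks that the additive projections of the coordinates of $X_{ij}$ be smooth; they are $0$ and $\psi$. Conditions (A2) and (A5) compare the Jacobians with the information matrices. These coincide in a linear model, and they are nonsingular w.h.p.\ because the roots are locally unique. The other requirements in (A4) and (A4$^*$) reduce to $LmN^{\cS}/\nT\to0$ and $(LNN^{\cS})^{1/2}/\nT\to0$, which hold.

Now $\Lambda(f,g)=Ef_{ij}g_{ij}$, and we may take $b=b'=0$. For any $f$,
\begin{equation}\label{effect}
E\Big\{\xi(f)-\frac1{\sqrt2\,n}\sum_i\zeta_iE(f_{ij}\mid S_i)\Big\}^2\le\frac{Ef_{ij}^2}{\nT},
\end{equation}
because the difference is an average of $\nT$ uncorrelated terms. Put $\bar\zeta=(\sqrt2\,n)^{-1}\sum_i\zeta_iS_i$, which has the distribution $N(0,1/(2n))$.

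First take $f=g_z$ with $z=1$. Then $E(f_{ij}\mid S_i)=S_i\int f\psi=S_i/2$. Also $\int f^2=f(1)\lesssim(\JS\int f^2)^{1/2}$, so $\int f^2\lesssim\JS=o(m)$. By (\ref{effect}) and (\ref{expansion}),
\[
\tOR(1)=\bar\zeta/2+o_p(n^{-1/2}),\qquad v_n(1)\sim1/(8n).
\]

Next take $f=x_2-\psi(z_1)\in\cG$. It is orthogonal to the constants and to all functions of $z_1$ or $z_2$, and $E(f_{ij}\mid S_i)=11S_i/12$. If $\beta$ is the coefficient of $x_2$ in $u_1=T_\cG\xi$, then $11\beta/12=\Lambda(f,u_1)=\xi(f)$. So $\beta=\bar\zeta+O_p(\nT^{-1/2})$ by (\ref{effect}). The projection $Q$ annihilates the constants and the functions of $z_2$, and $Qx_2=\psi$. Hence $Qu_{1,-1}=\beta\psi$, and (\ref{expansion}) yields
\[
\tSS(1)-\tOR(1)=-\bar\zeta/2+o_p(n^{-1/2}),\qquad \tSS(1)=o_p(n^{-1/2}).
\]
Finally, $\theta^*=0$ by the symmetry of the errors. \qed

\end{document}
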